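\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}

\title{A short proof of compactness for $SO(2)\times SO(3)$-invariant\\ Ricci solitons on $\mathbb{S}^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $SO(2)\times SO(3)$ act on $\mathbb{S}^4\subset\mathbb{R}^2\oplus\mathbb{R}^3$ in the standard way. We give a short proof of Buttsworth's uniform bounds on the curvature, volume and injectivity radius of normalised invariant Ricci solitons. We exhibit a quantity that vanishes at both singular orbits and whose derivative is a sum of squares; it follows by direct integration that the soliton is round. Roundness was first proved by Deng and Wang. Our argument dispenses with the curvature positivity, the endpoint analysis and the classification of Einstein metrics used in their proof.
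\end{abstract}

\section{Introduction}
A Riemannian metric $g$ and a smooth function $u$ on a manifold $M$ form a \textit{gradient Ricci soliton} if
\begin{equation}\label{GRS}
 \mathrm{Ric}(g)+\mathrm{Hess}_g(u)=\lambda g
\end{equation}
for some constant $\lambda$. The Ricci flow changes such a metric only by scaling and diffeomorphisms, and solitons with $\lambda>0$ model singularities of the flow.

When $g$ and $u$ are invariant under a \textit{cohomogeneity one} action on a closed manifold, \eqref{GRS} becomes a boundary value problem for ordinary differential equations. Many examples have been found in this way, including those of \cite{Bohm,DancerWang,ButtsworthWood}. For the standard action of $SO(2)\times SO(3)$ on $\mathbb{S}^4$, Buttsworth proved the following compactness theorem \cite[Theorem 1]{Buttsworth}.

\begin{thm}\label{CT}
There is a constant $\mathcal{C}>0$ with the following property. If $(g,u)$ is an $SO(2)\times SO(3)$-invariant solution of \eqref{GRS} on $\mathbb{S}^4$ with $\lambda=1$, then
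\[
 \mathrm{inj}_g\ge \frac{1}{\mathcal{C}},\qquad \mathrm{vol}(g)\le\mathcal{C},\qquad \sup_{\mathbb{S}^4}|\mathrm{Rm}(g)|\le\mathcal{C}.
\]
\end{thm}

In contrast to the general compactness theorem of Haslhofer and M\"uller \cite{HaslMuller}, this result assumes no entropy bound and excludes orbifold limits. The original proof bounds three shooting parameters, the hardest of them by a long comparison with the Bryant and Gaussian solitons. Buttsworth also conjectured the following stronger statement, which Deng and Wang \cite{DengWang} recently proved as part of their classification of cohomogeneity one shrinking solitons on $\mathbb{S}^4$ and $\mathbb{S}^2\times\mathbb{S}^2$.

\begin{thm}\label{UT}
If $(g,u)$ is an $SO(2)\times SO(3)$-invariant solution of \eqref{GRS} on $\mathbb{S}^4$ with $\lambda=1$, then $u$ is constant and $(\mathbb{S}^4,g)$ is isometric to the round sphere of radius $\sqrt{3}$.
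\end{thm}

To our knowledge, the argument in \cite[Sections 3 and 4.1]{DengWang} has so far been the shortest route to Theorem \ref{CT}. Write the metric as $dt^2+f_1^2d\theta^2+f_2^2Q$. Deng and Wang derive a linear equation for $u'$ and compare $u'$ with the barrier $P=-f_1f_1'$. To do so, they show that $f_1'<0$, prove that the sectional curvature $-f_1''/f_1$ is positive, apply their linear operator to $P$, and check that $u'/P$ extends smoothly to both singular orbits. They conclude that $g$ is Einstein, and then invoke the classification in \cite{Broder}.

We keep the linear equation for $u'$, but compare $u'$ with $f_1$ itself. This function is positive by definition, and the differential relation we need for it is already one of the soliton equations. The comparison then reduces to the single identity
\begin{equation}\label{introidentity}
 \Big(f_2^2e^{-u}\,u'\,(f_1u''-f_1'u')\Big)'
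 =f_1f_2^2e^{-u}\left(\Big(u''-\frac{f_1'}{f_1}u'\Big)^2+2\Big(\frac{f_2'}{f_2}u'\Big)^2\right).
\end{equation}
The quantity being differentiated vanishes at both singular orbits because $u'$ does. Hence both squares vanish, and the soliton equations can be integrated by hand. Apart from the standard description of invariant metrics recalled in Section \ref{bvp}, the proof uses only one-variable calculus and the uniqueness of simply connected space forms.

\section*{Acknowledgements}
The variables of Section \ref{bvp} are those of \cite{Buttsworth}. Lemma \ref{linear} is the differentiated form of Hamilton's conservation law \cite{Hamilton}, and appears as Proposition 3.1 of \cite{DengWang}. Identity \eqref{introidentity} is of classical Sturm--Picone type, and the use of such a comparison for $u'$ appears in \cite[Lemma 3.3]{DengWang}. Our contribution is the choice of $f_1$ on $\mathbb{S}^4$ and the resulting shortening of the proof; we have not compared it with the part of \cite{DengWang} that treats $\mathbb{S}^2\times\mathbb{S}^2$. The Einstein case of Theorem \ref{UT} goes back to B\'erard-Bergery \cite{BerardBergery}. A two-dimensional precedent from \cite{CLT} is described in Remark \ref{origin}.

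\section{Preliminaries}
This section recalls the ordinary differential equations satisfied by an invariant soliton, and derives from them a linear equation for the derivative of the potential. From now on, $(g,u)$ is an $SO(2)\times SO(3)$-invariant solution of \eqref{GRS} on $\mathbb{S}^4$ with $\lambda=1$.

\subsection{The boundary value problem}\label{bvp}
The reduction below is standard, and is also the starting point of \cite{Buttsworth} and \cite{DengWang}. See \cite[Chapters 1 and 4]{Petersen} for the smoothness conditions and curvature of doubly warped products.

The action has two singular orbits, the circle $\mathbb{S}^4\cap\mathbb{R}^2$ and the two-sphere $\mathbb{S}^4\cap\mathbb{R}^3$. Let $\gamma:[0,T]\to\mathbb{S}^4$ be a shortest unit speed geodesic from the first to the second. It meets each orbit once, orthogonally, and its translates identify the complement of the singular orbits with $(0,T)\times\mathbb{S}^1\times\mathbb{S}^2$. The principal isotropy group fixes the tangent line to $\mathbb{S}^1$ and rotates the tangent plane to $\mathbb{S}^2$. Invariance therefore gives
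\begin{equation}\label{metricform}
 g=dt^2+f_1(t)^2d\theta^2+f_2(t)^2Q,\qquad u=u(t),
\end{equation}
where $Q$ is the round metric of curvature one on $\mathbb{S}^2$. The functions $f_1,f_2,u$ are smooth on $[0,T]$, and $f_1,f_2>0$ on $(0,T)$. Of the conditions imposed by smoothness at the singular orbits, we need only
\begin{equation}\label{boundary}
 f_1(0)>0,\qquad f_2(0)=0,\qquad f_2'(0)=1,\qquad u'(0)=u'(T)=0.
\end{equation}
The conditions on $u$ hold because, at each endpoint of $\gamma$, an element of the isotropy group reverses $\gamma'$.

On $(0,T)$, the components of \eqref{GRS} along $\partial_t$, $\mathbb{S}^1$ and $\mathbb{S}^2$ are, respectively,
\begin{align}
 -\frac{f_1''}{f_1}-2\frac{f_2''}{f_2}+u''&=1,\label{sol0}\\
 -\frac{f_1''}{f_1}-2\frac{f_1'f_2'}{f_1f_2}+u'\frac{f_1'}{f_1}&=1,\label{sol1}\\
 -\frac{f_2''}{f_2}-\frac{f_1'f_2'}{f_1f_2}+\frac{1-(f_2')^2}{f_2^2}+u'\frac{f_2'}{f_2}&=1.\label{sol2}
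\end{align}
Put $L_i=f_i'/f_i$, $R=1/f_2$, $v=u'$ and $\xi=L_1+2L_2-v$. Since $f_i''/f_i=L_i'+L_i^2$, we obtain
\begin{equation}\label{system}
 \xi'=-L_1^2-2L_2^2-1,\qquad
 L_1'+\xi L_1=-1,\qquad
 L_2'+\xi L_2=R^2-1,\qquad
 R'=-L_2R.
\end{equation}

\subsection{A first step towards uniqueness: the equation for the potential}
The following identity is known, but it takes only a few lines to prove.

\begin{lem}\label{linear}
On $(0,T)$ we have $v''+\xi v'=(L_1^2+2L_2^2-1)v$.
\end{lem}
\begin{proof}
Substituting $v=L_1+2L_2-\xi$ and using \eqref{system} gives
\[
 v'+\xi v=L_1^2+2L_2^2+2R^2-\xi^2-2.
\]
Differentiating and using \eqref{system} again, we find
\begin{align*}
 (v'+\xi v)'&=2L_1(-\xi L_1-1)+4L_2(-\xi L_2+R^2-1)-4L_2R^2+2\xi(L_1^2+2L_2^2+1)\\
 &=-2L_1-4L_2+2\xi=-2v.
\end{align*}
Thus $v''+\xi v'=(-\xi'-2)v=(L_1^2+2L_2^2-1)v$.
\end{proof}

\section{A monotone quantity between the singular orbits}
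We now prove \eqref{introidentity} and draw the conclusion that drives the rest of the argument.

\begin{prop}\label{key}
The function $w=v'-L_1v$ vanishes identically on $(0,T)$.
\end{prop}
\begin{proof}
By Lemma \ref{linear} and the equation $L_1'+\xi L_1=-1$,
\begin{align*}
 w'+\xi w&=(v''+\xi v')-(L_1'+\xi L_1)v-L_1v'\\
 &=(L_1^2+2L_2^2)v-L_1v'=2L_2^2v-L_1w.
\end{align*}
Let $\rho=f_1f_2^2e^{-u}$, so that $\rho>0$ and $\rho'=\xi\rho$ on $(0,T)$. Then
\begin{equation}\label{monotone}
 (\rho vw)'=\rho\big(v'w+v(w'+\xi w)\big)=\rho\big(w^2+2L_2^2v^2\big)\ge0.
\end{equation}
The function $\rho vw=f_2^2e^{-u}u'(f_1u''-f_1'u')$ extends continuously to $[0,T]$, and it vanishes at both endpoints by \eqref{boundary}. Being non-decreasing, it is identically zero. Now \eqref{monotone} gives $w=0$.
\end{proof}

\begin{rmk}\label{origin}
Rotating $\nabla u$ through a right angle in the $(t,\theta)$-plane gives the vector field $(u'/f_1)\partial_\theta$, which is Killing exactly when $w=0$. On a two-dimensional soliton the rotated gradient is automatically Killing, a fact used by Chen, Lu and Tian \cite{CLT} to show that solitons on $\mathbb{S}^2$ are round. Proposition \ref{key} says that this property survives the addition of the warped factor $f_2^2Q$, because that factor contributes only the non-negative term $2L_2^2v^2$ to \eqref{monotone}.
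\end{rmk}

\section{Compactness and uniqueness}
It remains to integrate the soliton equations under the condition $w=0$.

\begin{proof}[Proof of Theorem \ref{UT}]
The definition of $w$, and the difference of \eqref{sol0} and \eqref{sol1}, give the two expressions
\[
 w=f_1\left(\frac{u'}{f_1}\right)',\qquad
 w=2\left(\frac{f_2''}{f_2}-\frac{f_1'f_2'}{f_1f_2}\right)=\frac{2f_1}{f_2}\left(\frac{f_2'}{f_1}\right)'.
\]
By Proposition \ref{key}, both $u'/f_1$ and $f_2'/f_1$ are constant. Evaluating them at $t=0$ with \eqref{boundary} yields
\[
 u'=0,\qquad f_1=cf_2',\qquad\text{where } c=f_1(0)>0.
\]
Equation \eqref{sol1} now reads $(f_2^2f_1')'=-f_2^2f_1$, that is, $(f_2^2f_2'')'=-f_2^2f_2'$. Integrating from $t=0$, where $f_2$ vanishes, we obtain $f_2''=-f_2/3$. With $f_2(0)=0$ and $f_2'(0)=1$, this gives
\[
 f_2(t)=\sqrt{3}\,\sin\frac{t}{\sqrt{3}},\qquad f_1(t)=c\,\cos\frac{t}{\sqrt{3}}.
\]
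After a local rescaling of $\theta$, the metric \eqref{metricform} is therefore the usual doubly warped expression for the round metric of radius $\sqrt{3}$. So $g$ has constant sectional curvature $\frac13$ away from the singular orbits, and hence everywhere by continuity. As $\mathbb{S}^4$ is closed and simply connected, $(\mathbb{S}^4,g)$ is isometric to the round sphere of radius $\sqrt{3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CT}]
By Theorem \ref{UT}, every invariant solution with $\lambda=1$ has
\[
 \mathrm{inj}_g=\sqrt{3}\,\pi,\qquad \mathrm{vol}(g)=24\pi^2,\qquad |\mathrm{Rm}(g)|=\sqrt{8/3}.
\]
Thus $\mathcal{C}=24\pi^2$ has the required property, and no smaller constant does.
\end{proof}

We close by noting that the dimension plays no essential role in the argument.

\begin{rmk}
Let $n\ge2$, and let $SO(2)\times SO(n+1)$ act on $\mathbb{S}^{n+2}\subset\mathbb{R}^2\oplus\mathbb{R}^{n+1}$. Take $Q$ to be the unit round metric on $\mathbb{S}^n$, and set $\xi=L_1+nL_2-v$ and $\rho=f_1f_2^ne^{-u}$. The first and third equations of \eqref{system} become $\xi'=-L_1^2-nL_2^2-1$ and $L_2'+\xi L_2=(n-1)R^2-1$. The same computations give, in turn,
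\[
 v'+\xi v=L_1^2+nL_2^2+n(n-1)R^2-\xi^2-n,\qquad (v'+\xi v)'=-2v,\qquad (\rho vw)'=\rho\big(w^2+nL_2^2v^2\big).
\]
As before, $u'=0$ and $f_1=cf_2'$. The equation $(f_2^nf_1')'=-f_2^nf_1$ then integrates to $f_2''=-f_2/(n+1)$, so every invariant solution of \eqref{GRS} with $\lambda=1$ is the round sphere of radius $\sqrt{n+1}$.
\end{rmk}

\end{document}
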